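\documentclass[reqno,10pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theor}{Theorem}[subsection]
\newtheorem{prop}[theor]{Proposition}
\newtheorem{lem}[theor]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[theor]{Remark}
\newtheorem{exam}[theor]{Example}

\def\cA{{\mathcal A}}
\def\cB{{\mathcal B}}
\def\cD{{\mathcal D}}
\def\cE{{\mathcal E}}
\def\cH{{\mathcal H}}
\def\cM{{\mathcal M}}
\def\cO{{\mathcal O}}
\def\cP{{\mathcal P}}
\def\cR{{\mathcal R}}
\def\cS{{\mathcal S}}
\def\QQ{{\mathbb Q}}
\def\CC{{\mathbb C}}
\def\Spa{\operatorname{Spa}}
\def\wtimes{\widehat{\otimes}}
\def\la{\langle}
\def\ra{\rangle}
\def\alp{\alpha}
\def\eps{\varepsilon}

\begin{document}
\title{Non-existence of products of perfectoid spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Scholze proved that two perfectoid spaces over a perfectoid field have a product in the category of adic spaces over that field. We show that no other complete non-archimedean field of positive residue characteristic has this property. In particular, there are affinoid perfectoid spaces over $\QQ_p$ that have no product. Perfectoid fields are also characterized by sheafiness of the completed tensor products of their extensions, and for a point of type 4 we give an exact criterion for its square to be sheafy. Finally, over $\CC_p$, or any other field with a countable group of values, we construct a stably uniform affinoid space that has no base change to a suitable extension of the ground field.
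\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background and motivation}
The structure presheaf on the adic spectrum of a Banach ring need not be a sheaf. The first example, due to Rost, appears in \cite[\S1]{Hub94}, and examples over a field were given by Buzzard and Verberkmoes \cite{BV} and by Mihara \cite{Mih}. The last two papers also prove that stably uniform rings are sheafy. The converse fails even for uniform rings, by recent work of Birkbeck and Torzewski \cite{BT}.

Because of this, fiber products of adic spaces have only been constructed under extra assumptions. One can impose finiteness conditions, see \cite[\S8.6]{Wed} or \cite{Hue}, or assume that all three spaces are perfectoid \cite[Proposition~6.18]{Sch}. In other cases one enlarges the category, as Scholze and Weinstein do in \cite[\S2.1]{SW}. It is natural to ask whether this is necessary when the base is just a complete non-archimedean field $k$. Three basic questions arise.
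\begin{itemize}
\item[(a)] Do two perfectoid spaces over $k$ have a product when $k$ is not perfectoid, for instance when $k=\QQ_p$?
\item[(b)] Is $K\wtimes_kL$ sheafy for all complete extensions $K$ and $L$ of $k$?
\item[(c)] Does a stably uniform space over $k$ have a base change to every complete extension of $k$, at least when $k$ is algebraically closed?
\end{itemize}
It is known that completed tensor products do not preserve uniformity, see \cite[\S2.8]{KL}, but this does not decide the matter. For example, $\CC_p\wtimes_{\QQ_p}\CC_p$ is sheafy although it is not uniform. We have not found an answer to any of the three questions in the literature. In this paper we answer all of them in the negative, and in positive residue characteristic we find the exact range of validity of (a) and (b).

\subsection{Sheafiness and representability}
A non-sheafy tensor product does not by itself rule out a categorical product. For instance, the non-sheafy spectrum of \cite[\S4.1]{BV} is covered by two ordinary annuli, and they glue to an adic space. Our arguments therefore have two steps.

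First, we find a sequence in the tensor product whose norms stay away from zero, but which tends to zero on both pieces of a Laurent covering. Such a sequence tends to zero in every sheafy algebra over the tensor product. Second, we let infinitely many copies of this situation accumulate at infinity. In a product, the sequence would tend to zero at some definite rate on each copy. A diagonal argument then gives a map from a zero-dimensional adic space which is incompatible with these rates.

\subsection{Main results}
Assume that the residue characteristic of $k$ is positive. We prove in Theorem~\ref{mainth} that perfectoid spaces over $k$ always have products if and only if $k$ is perfectoid, and that this happens if and only if all rings $K\wtimes_kL$ are sheafy. If $k$ is not perfectoid, then $K\wtimes_kK$ is non-sheafy for every spherically complete algebraically closed $K$, and also for some $K$ topologically generated by one element. The sequences that detect this are divided differences attached to a tower of approximate $p$-th roots. For the completed residue field $K$ of a point of type 4 the answer is exact: $K\wtimes_kK$ is sheafy if and only if $K$ stays uniform over the completed algebraic closure of $k$, see Theorem~\ref{fourth}.

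Question (c) has a negative answer for reasons unrelated to ramification. Theorem~\ref{baseth} gives a counterexample over every $k$ for which there are two positive real numbers multiplicatively independent modulo $|k^\times|$. This includes $\QQ_p$, $\CC_p$ and $\CC((t))$. We do not treat (b) in residue characteristic zero.

\subsection{Conventions}
An {\em analytic field} is a field complete for a non-trivial non-archimedean real valuation. We fix such a field $k$, with algebraic closure $k^a$, and set $C=\widehat{k^a}$. Banach algebras are commutative and non-archimedean, with $\|1\|\le1$. Completed tensor products carry the tensor norm, and $\prod$ denotes the algebra of bounded families with the supremum norm. The Berkovich spectrum is denoted $\cM(\cA)$.

Adic spaces are understood in the sense of Huber \cite{Hub94}, and $\Spa(\cA)$ means $\Spa(\cA,\cA^\circ)$. We call $\cA$ {\em sheafy} if $\Spa(\cA,\cA^+)$ is an adic space for some $\cA^+$, so our non-sheafiness results hold for every choice of $\cA^+$. We freely use that tensor products over an analytic field preserve isometric embeddings, see \cite[Lemme~3.1]{Poi}.

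\subsection{AI disclosure}
This paper, including its proofs, was written by the AI model Claude.

\section{Obstructions to products}

\subsection{Rational localizations}
If $f_1,\dots,f_m,h\in\cA$ generate the unit ideal, the {\em rational localization} $\cA\la f/h\ra$ is the quotient of $\cA\la T_1,\dots,T_m\ra$ by the closure of the ideal generated by the elements $hT_i-f_i$. We give it the quotient norm. It has the following property: a homomorphism $\cA\to\cB$ of norm at most $M$, under which $h$ becomes invertible and $\|f_i/h\|\le 1$ for all $i$, extends to a homomorphism $\cA\la f/h\ra\to\cB$ of norm at most $M$.

Recall that $\cA$ is {\em uniform} if its norm is equivalent to the spectral seminorm, and {\em stably uniform} if all its rational localizations are uniform. In the latter case $\Spa(\cA)$ is an adic space by \cite[Theorem~7]{BV}. Reduced affinoid algebras are stably uniform by \cite[6.2.4/1 and 7.3.2/10]{BGR}, and so are perfectoid algebras by \cite[Theorem~6.3]{Sch}.

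\subsection{Locally null sequences}
We say that a sequence $(g_n)$ in a Banach $k$-algebra $\cR$ is {\em locally null} if there exists $f\in\cR$ such that $g_n\to0$ both in $\cR\la f\ra$ and in $\cR\la f^{-1}\ra$. The next lemma is a form of the strictness criterion \cite[Lemma~2]{BV}.

\begin{lem}\label{nulllem}
Let $\cR\to\cS$ be a bounded homomorphism with $\cS$ sheafy. Then any locally null sequence of $\cR$ tends to zero in $\cS$.
\end{lem}
\begin{proof}
The sequence tends to zero in $\cS\la f\ra\times\cS\la f^{-1}\ra$. By the sheaf property $\cS$ is a closed subring of this product, and by the open mapping theorem it has the induced topology.
\end{proof}

\subsection{Zero-dimensional algebras}
A Banach algebra over an analytic field $F$ will be called {\em zero-dimensional} over $F$ if it has a dense subalgebra which is integral over $F$. Examples are finite $F$-algebras and $C\wtimes_kF$. These will be our test objects.

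\begin{lem}\label{zerolem}
If $\cE$ is zero-dimensional over $F$, then any rational subset of $\Spa(\cE)$ is cut out by an idempotent, and $\Spa(\cE)$ is an adic space.
\end{lem}
\begin{proof}
A rational subset does not change under a small perturbation of the functions that define it \cite[Lemma~3.10]{Hub93}, so we can take them in a finite $F$-subalgebra $\cE_0$. The subset is then the preimage of a subset of the finite discrete space $\Spa(\cE_0)$. Hence it is given by $e=1$ for an idempotent $e\in\cE_0$, and its ring of functions is $e\cE$. By quasi-compactness, any covering of a rational subset is refined by a finite partition given by orthogonal idempotents. The sheaf property follows.
\end{proof}

\subsection{Algebras of sequences}
Let $\cA_n$, $n\ge1$, be stably uniform Banach $k$-algebras with power-multiplicative norms, and let $\cA\subseteq\prod_n\cA_n$ be a closed $k$-subalgebra containing $\bigoplus_n\cA_n$. For each $N$ we have $\cA=\cA_1\times\dots\times\cA_N\times\cA_{>N}$. We call the factors $\cA_{>N}$ the {\em tails} of $\cA$.

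\begin{lem}\label{taillem}
Assume that for any $f\in\cA$ there is a tail in which either $\|f\|\le1$, or $f$ is invertible and $\|f^{-1}\|<1$. Then $\cA$ is stably uniform.
\end{lem}
\begin{proof}
Let $f_1,\dots,f_m,h$ generate the unit ideal. Tails are uniform, so it suffices to find $N$ such that $\cA_{>N}\la f/h\ra$ is either $\cA_{>N}$ or zero. It is zero as soon as some $f_i$ is invertible in $\cA_{>N}$ with $\|h/f_i\|<1$.

If $h$ is invertible in a tail, we conclude by applying the assumption to the elements $f_i/h$. Next, note that if an element is not invertible in any tail, then its components tend to zero, by the assumption applied to its scalar multiples. This cannot happen for all of $f_1,\dots,f_m,h$. So if it happens for $h$, then some $f_i$ is invertible in a tail, and $\|h/f_i\|<1$ in a smaller tail.
\end{proof}

\begin{exam}\label{natexam}
Let $\cA\ne0$ be a stably uniform algebra with a power-multiplicative norm over an analytic field $F$. Denote by $\cA^\natural\subset\prod_{j\ge1}\cA$ the algebra of sequences that converge to an element of $F$. It is stably uniform by Lemma~\ref{taillem}. Its unit ball modulo a pseudo-uniformizer $\varpi$ consists of the sequences in $\cA^\circ/\varpi$ which are eventually equal to a fixed element of $F^\circ/\varpi$. Hence $\cA^\natural$ is perfectoid whenever $F$ and $\cA$ are.
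\end{exam}

\subsection{The diagonal argument}
We can now pass from locally null sequences to non-existence of products.

\begin{prop}\label{diagprop}
Let $F$ be $k$ or $C$, and let $F'$ be an analytic extension of $k$. Let $\cA$ and $\cB$ be algebras as in Example~\ref{natexam} over $F$ and $F'$, respectively, and let $\cR$ be a rational localization of $\cA\wtimes_k\cB$. Assume that there exist a locally null sequence $(g_n)$ in $\cR$ and non-expansive $F'$-homomorphisms $\psi_n\colon\cR\to\cD_n$ such that each $\cD_n$ is zero-dimensional over $F'$ and $\inf_n\|\psi_n(g_n)\|>0$. Then, in the category of adic spaces over $k$:

(i) $\Spa(\cA^\natural)$ and $\Spa(\cB^\natural)$ have no product.

(ii) If $\cB=F'$, then $\Spa(\cA^\natural)$ and $\Spa(F')$ have no product.
\end{prop}
\begin{proof}
Set $\cB'=\cB^\natural$ in (i) and $\cB'=F'\subset\cB^\natural$ in (ii). Let $e_j\in\cA^\natural\wtimes_k\cB'$ be the idempotent that cuts out the copy of $\cA\wtimes_k\cB$ given by the $j$-th terms of the sequences. Assume that a product $W$ of $\Spa(\cA^\natural)$ and $\Spa(\cB')$ exists.

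The algebra $\cD=F\wtimes_kF'$ is zero-dimensional over $F'$. Taking limits of sequences gives homomorphisms from $\cA^\natural$ and $\cB'$ to $\cD$, and hence a morphism $\Spa(\cD)\to W$. Cover its image by finitely many open affinoids $W_i=\Spa(\cS_i,\cS_i^+)$. Then $\cS=\prod_i\cS_i$ is a sheafy algebra over $\cA^\natural\wtimes_k\cB'$, and we fix a Banach $k$-algebra norm on it. For each $j$, let $\cS^{(j)}$ be the rational localization of $\cS/(1-e_j)\cS$ defined by the same functions as $\cR$, with the quotient norm. It is a sheafy $\cR$-algebra, so by Lemma~\ref{nulllem} we can choose $n_j$ such that
\begin{equation}\label{rateeq}
\|g_{n_j}\|_{\cS^{(j)}}\le 1/j.
\end{equation}

Each $\psi_n$ induces a non-expansive homomorphism $\cD\to\cD_n$. Let $\cE$ be the closed subalgebra of $\cD\times\prod_j\cD_{n_j}$ formed by the families $(d,(d_j))$ with $\|d_j-d\|_{\cD_{n_j}}\to0$. It is zero-dimensional over $F'$. Applying $\psi_{n_j}$ to the $j$-th term of a sequence, we obtain homomorphisms from $\cA^\natural$ and $\cB'$ to $\cE$. By Lemma~\ref{zerolem} they define a morphism $\Spa(\cE)\to W$, and its restriction to $\Spa(\cD)$ is the morphism considered above.

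The quasi-compact space $\Spa(\cE)$ is the disjoint union of $\Spa(\cD)$ and the open sets $\Spa(\cD_{n_j})$. So, after removing finitely many factors $\cD_{n_j}$ from $\cE$, we can assume that $\Spa(\cE)$ maps to $\bigcup_iW_i$. By Lemma~\ref{zerolem}, $\cE=\prod_i\cE_i$ with $\Spa(\cE_i)$ mapping to $W_i$. This yields a continuous homomorphism $\cS\to\cE$ of algebras over $\cA^\natural\wtimes_k\cB'$. Let $M$ be its norm.

For each remaining $j$, the composition $\cS\to\cE\to\cD_{n_j}$ kills $1-e_j$. Since $\psi_{n_j}$ is non-expansive, this composition extends to a homomorphism $\cS^{(j)}\to\cD_{n_j}$ of norm at most $M$, which induces $\psi_{n_j}$ on $\cR$. By \eqref{rateeq} we get $\|\psi_{n_j}(g_{n_j})\|\le M/j$, contrary to the assumption.
\end{proof}

\section{Wild towers}\label{towersec}
In this section $k$ has residue characteristic $p>0$ and is not perfectoid.

\subsection{Distance to the $p$-th powers}
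Elements $v_1,\dots,v_n$ of a normed vector space are {\em $\theta$-orthogonal} if $\|\sum_ic_iv_i\|\ge\theta\max_i\|c_iv_i\|$ for all scalars $c_i$. We need two tools from the work of Temkin and Zutler. The first is that $\theta$-orthogonality is preserved by ground field extensions \cite[\S3.5]{TZ}. The second is the technique of \cite[\S\S5.1--5.2]{TZ}: once $\theta^p>|p|$, the $p$-th power map can be treated as additive in estimates of $\theta$-orthogonality.

\begin{lem}\label{blem}
For any $\theta\in(0,1)$ there exists $b\in k$ such that $0<|b|\le\theta$ and $|b-c^p|\ge\theta|b|$ for all $c\in k$.
\end{lem}
\begin{proof}
The condition $|b|\le\theta$ can be achieved at the end by multiplying $b$ by a $p$-th power. If $|k^\times|$ is not $p$-divisible, take any $b\ne0$ with $|b|\notin|k^\times|^p$. Otherwise the valuation is not discrete, so the Frobenius is not surjective on $k^\circ/p$.

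We claim that $d=\inf_{c\in k^\circ}|b_0-c^p|>|p|$ for some $b_0\in k^\circ$. In characteristic $p$ this holds because $k^p$ is closed. In characteristic zero, assume the contrary and choose $\varpi\in k$ with $|p|<|\varpi|^p<1$. Then any element of $k^\circ$ has the form $c_0^p+\varpi^pb_1$ with $c_0,b_1\in k^\circ$. Iterating, we find that it is congruent modulo $p$ to a finite sum $\sum_i\varpi^{pi}c_i^p\equiv(\sum_i\varpi^ic_i)^p$, a contradiction.

Now take $b=b_0-c_0^p$, where $c_0\in k^\circ$ and $|b|\le d/\theta$. For $c\in k^\circ$ we have $b-c^p\equiv b_0-(c_0+c)^p$ modulo $p$, hence $|b-c^p|\ge d\ge\theta|b|$. For $|c|>1$ the inequality is clear.
\end{proof}

\subsection{The tower}
Fix $\theta$ with $|p|<\theta^p<1$, an element $b$ as in Lemma~\ref{blem}, and $\eps\in k^\times$ with $|\eps|<\theta^p|b|$. Set $\phi(T)=T^p+\eps T$ and choose $\alp_n\in k^a$ so that
$$\alp_0=b,\qquad\phi(\alp_{n+1})=\alp_n.$$
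Set $k_n=k(\alp_n)$ and $\theta_n=\theta^{1/p^n}$. Then $|\alp_n|=|b|^{1/p^n}\le\theta_n$. The linear term of $\phi$ serves only to make the extensions $k_n/k$ separable. We write $\phi^r$ for the $r$-th iterate of $\phi$, and $|P|_s$ for the Gauss norm of radius $s$ of a polynomial $P$.

\begin{lem}\label{towerlem}
If $m<n$ and $P\in k_m[T]$ has degree less than $p^{n-m}$, then $|P(\alp_n)|\ge\theta_m|P|_{|\alp_n|}$.
\end{lem}
\begin{proof}
Set $\delta=\max(|p|,|\eps/b|)$, so that $\delta<\theta^p$. We first prove the following claims by induction on $n$, writing $\alp=\alp_{n+1}$.
\begin{itemize}
\item[$(1_n)$] $|\alp_n-c^p|\ge\theta_n|\alp_n|$ for all $c\in k_n$.
\item[$(2_n)$] $|\alp-c|\ge\theta_{n+1}|\alp|$ for all $c\in k_n$.
\item[$(3_n)$] $1,\alp,\dots,\alp^{p-1}$ is a $\theta_{n+1}^{p-1}$-orthogonal basis of $k_{n+1}$ over $k_n$.
\end{itemize}
Claim $(1_0)$ holds by the choice of $b$. For $c\in k^a$ with $|c|\le|\alp|$ we have
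\begin{equation}\label{frobeq}
|(\alp_n-c^p)-(\alp-c)^p|\le\delta|\alp_n|<\theta_n|\alp_n|,
\end{equation}
so $(1_n)$ implies $(2_n)$.

Assume $(2_n)$. A conjugate $\alp'$ of $\alp$ over $k_n$ satisfies $|\alp_n-\alp'^p|=|\eps\alp'|\le\delta|\alp_n|$, so $|\alp-\alp'|<\theta_{n+1}|\alp|$ by \eqref{frobeq}. If $\alp$ had degree less than $p$, the mean of its conjugates would contradict $(2_n)$. Thus $[k_{n+1}:k_n]=p$. Now let $\beta\in k^a$ have degree less than $p$ over $k_n$. Its conjugates over $k_n$ remain conjugate over $k_{n+1}$, so they are all at the same distance from $\alp$. Applying $(2_n)$ to their mean we get $|\alp-\beta|\ge\theta_{n+1}|\alp|$, and hence $|\alp-\beta|\ge\theta_{n+1}|T-\beta|_{|\alp|}$. Splitting a polynomial of degree less than $p$ into linear factors gives $(3_n)$.

Finally, assume that $z\in k_{n+1}$ violates $(1_{n+1})$, so that $|z|^p=|\alp|$. Write $z=\sum_{j<p}c_j\alp^j$ with $c_j\in k_n$. By $(3_n)$ we have $|c_j\alp^j|^p\le\theta^{1-p}|\alp|$. Since $|\alp^p/\alp_n-1|\le\delta$, it follows that
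$$\Big|z^p-\sum_jc_j^p\alp_n^j\Big|\le\delta\theta^{1-p}|\alp|<\theta_{n+1}|\alp|.$$
Then the element $\sum_jc_j^p\alp_n^j$ of $k_n$ violates $(2_n)$. This completes the induction.

To deduce the lemma, consider the monic polynomials $M_J=\prod_{i=m+1}^n(\phi^{n-i}(T))^{j_i}$ with $0\le j_i<p$. They form a basis of the space of polynomials of degree less than $p^{n-m}$, and $|M_J|_{|\alp_n|}=|M_J(\alp_n)|$. The values $M_J(\alp_n)=\prod_i\alp_i^{j_i}$ are $\theta_m$-orthogonal over $k_m$, by the claims $(3_i)$ and the equality $\prod_{i>m}\theta_i^{p-1}=\theta_m$. It remains to expand $P$ in this basis.
\end{proof}

\subsection{The key lemma}
Consider the divided differences
$$G_r(T,Y)=\frac{\phi^r(T+Y)-\phi^r(T)}{Y}\in k[T,Y].$$
They are small near the diagonal $Y=0$, but their tensor norms are bounded from below. For $0<\rho<1$ set $\lambda(\rho)=\max(\rho,|p|,|\eps|)<1$.

\begin{lem}\label{keylem}
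(i) If $t,y$ are elements of a Banach $k$-algebra with $\|t\|\le1$ and $\|y\|\le\rho<1$, then $\|G_r(t,y)\|\le\lambda(\rho)^r$.

(ii) Let $m<n$, let $K$ be an analytic extension of $C$, and let $a\in K$ satisfy $|a-\alp_n|<\theta_m|\alp_n|$. Then $G_{n-m}(1\otimes a,\ a\otimes1-1\otimes a)$ has norm at least $\theta|b|$ in $K\wtimes_{k_m}K$.
\end{lem}
\begin{proof}
It suffices to prove (i) for the Gauss valuation on $k[T,Y]$ with $|T|=1$ and $|Y|=\rho$. If $|u|\le1$ and $|v|\le\rho$, then $|\phi(u+v)-\phi(u)|\le\lambda(\rho)|v|$. By induction, $|YG_r|\le\lambda(\rho)^r|Y|$.

In (ii) set $q=p^{n-m}$ and $s=|\alp_n|=|a|$. A non-zero $P\in k_m[T]$ satisfies $|P(a)-P(\alp_n)|\le|P|_s|a-\alp_n|/s<\theta_m|P|_s$. So, by Lemma~\ref{towerlem}, the elements $1,a,\dots,a^{q-1}$ are $\theta_m$-orthogonal over $k_m$, and they remain so after tensoring with $K$. Our element has the form $\sum_{i<q}a^i\otimes c_i$ with $c_{q-1}=1$. Hence its norm is at least $\theta_ms^{q-1}\ge\theta_m|\alp_m|\ge\theta|b|$.
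\end{proof}

\section{Products in positive residue characteristic}
In this section $k$ has residue characteristic $p>0$. We start with the cases in which tensor products of fields behave well.

\subsection{Geometrically uniform extensions}
We call an analytic extension $K/k$ {\em geometrically uniform} if $K\wtimes_kC$ is uniform. As in the theory of sousperfectoid rings of Hansen and Kedlaya \cite{HK}, stable uniformity will be inherited from a larger perfectoid ring.

\begin{prop}\label{uniprop}
If $K/k$ is geometrically uniform, then $K\wtimes_kL$ is stably uniform for any analytic extension $L/k$.
\end{prop}
\begin{proof}
Extension of $L$ commutes with rational localizations and embeds them isometrically, so we can assume that $L$ is algebraically closed and contains $C$. Let $\cD$ be $K\wtimes_kC$ with its spectral norm. Up to equivalence of norms, we should prove that any rational localization $\cR=(\cD\wtimes_CL)\la f/h\ra$ is uniform.

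For $s\in\cM(\cD)$ let $I_s$ be the set of idempotents $e\in\cD$ with $|e|_s=1$. They all have norm one. We have $|d|_s=\inf_{e\in I_s}\|ed\|$ for $d\in\cD$: this is clear when $d$ is integral over $K$, and such elements are dense. Their images also form a dense subfield of $\cH(s)$. Thus $\cH(s)$ is the quotient of $\cD$ by the closed ideal generated by the elements $1-e$ with $e\in I_s$, with the quotient norm. It follows that the norm of $x\in\cR$ in $\cR_s=(\cH(s)\wtimes_CL)\la f/h\ra$ equals $\inf_{e\in I_s}\|ex\|$. If these norms are all less than $t$, then by compactness of $\cM(\cD)$ we can write $1$ as a finite sum of idempotents $e$ with $\|ex\|<t$. Therefore $\|x\|=\sup_s\|x\|_{\cR_s}$.

Let $F_s$ be the completed algebraic closure of $\cH(s)$ and $\cP_s=F_s\wtimes_CL$. The algebra $\cP_s$ is perfectoid by \cite[Proposition~6.18]{Sch}, and its norm is multiplicative because $C$ is algebraically closed, see \cite{Poi} or \cite[\S5.4]{TZ}. So $\cP=\prod_s\cP_s$ is perfectoid too. The maps $\cR\to\cP\la f/h\ra\to\cP_s\la f/h\ra$ are non-expansive, and $\cR_s\to\cP_s\la f/h\ra$ is an isometry, being a ground field extension. Hence $\cR$ embeds isometrically into the uniform ring $\cP\la f/h\ra$.
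\end{proof}

\subsection{Points of type 4}
Let $K=\widehat{k(a)}$, and embed $k^a$ into $K^a$. We say that $K$ is {\em of type 4} if $r=\inf_{\alp\in k^a}|a-\alp|$ is positive and is not attained. For such fields Proposition~\ref{uniprop} has a converse.

\begin{theor}\label{fourth}
If $K=\widehat{k(a)}$ is of type 4, then the following conditions are equivalent:
\begin{itemize}
\item[(i)] $K\wtimes_kK$ is sheafy.
\item[(ii)] $K/k$ is geometrically uniform.
\item[(iii)] $K\wtimes_kL$ is stably uniform for any analytic extension $L/k$.
\end{itemize}
\end{theor}
\begin{proof}
It only remains to deduce (ii) from (i). View $\cR=K\wtimes_kK$ as a $K$-algebra via the second factor, set $y=a\otimes1-1\otimes a$, and choose $c\in k^\times$ with $|c|\le r$.

Step 1. {\it There exists $M$ such that $\|g\|\le M\|yg\|$ in $\cR$ for all $g\in K[y]$.} For a non-zero $P\in k[T]$ with roots $\beta_i$, the element $P(a+Y)=P(a)\prod_i(1+Y/(a-\beta_i))$ is a unit of norm $|P(a)|$ in the Tate algebra $K\la Y/c\ra$. So $a\mapsto a+Y$ defines an isometric embedding $K\to K\la Y/c\ra$. It induces a non-expansive left inverse of the map $K\la Y/c\ra\to\cR\la y/c\ra$ sending $Y$ to $y$, so the latter map is an isometry. Therefore $\|g\|\le|c|^{-1}\|yg\|$ in $\cR\la y/c\ra$. The same inequality obviously holds in $\cR\la c/y\ra$. By (i), the norm of $\cR$ is equivalent to the maximum of these two norms, and the claim follows.

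Step 2. {\it The Cauchy kernel is bounded.} Fix a non-zero $g\in k^a[T]$. Choose $\rho'\in(r,2r)$ such that all conjugates of the roots of $g$ are at distance at least $\rho'$ from $a$. Among the elements of $k^a$ at distance less than $\rho'$ from $a$ choose an element $\alp$ of minimal degree over $k$. Let $Q$ be its minimal polynomial, and choose $\rho$ with $|a-\alp|<\rho<\rho'$. Let $\eta$ be the valuation on $k(Z)$ given by the Gauss point of the disc with center $\alp$ and radius $\rho$. Then $|Q|_\eta\ge|Q(a)|$, and $|P|_\eta=|P(a)|$ for all $P\in k[Z]$ of degree less than $\deg Q$.

The polynomial $\Delta(T,Z)=(Q(T)-Q(Z))/(T-Z)$ has degree less than $\deg Q$ in each variable. Hence the norm of $\Delta(a,Z)$ in $K\otimes_k(k(Z),\eta)$ equals the norm of $\Delta(a\otimes1,1\otimes a)$ in $\cR$, which is at most $M|Q(a)|$ by Step 1. Choose $N$ with $N\deg Q>\deg g$ and set
$$H(T,Z)=\frac{Q(Z)^N-Q(T)^N}{(Z-T)Q(Z)^N}=\Delta(T,Z)\sum_{i=0}^{N-1}\frac{Q(T)^i}{Q(Z)^{i+1}}.$$
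We obtain that $\|H(a,Z)\|\le M$.

Step 3. {\it Conclusion.} By Hermite's interpolation formula, $g(T)$ is the sum of the residues of $g(Z)H(T,Z)dZ$ at the roots of $Q$. Let $U_1,\dots,U_t$ be the distinct open discs of radius $\rho$ centered at these roots, and let $\eta_j$ be the corresponding Gauss valuations on $C(Z)$. Each of them extends $\eta$. For $w\in C(Z)$, the sum of the residues of $w\,dZ$ in $U_j$ is the coefficient of degree $-1$ in the Laurent expansion of $w$ near the boundary of $U_j$, so its absolute value is at most $\rho|w|_{\eta_j}$. Thus, in $K\wtimes_kC$,
$$\|g(a\otimes1)\|\le2rM\max_j|g|_{\eta_j}.$$
By the choice of $\rho'$, each $|g|_{\eta_j}$ equals $|(\sigma g)(a)|$ for some $\sigma\in\mathrm{Aut}(k^a/k)$, and so it does not exceed the spectral seminorm of $g(a\otimes1)$. Clearing denominators, we see that the norm is at most $2rM$ times the spectral seminorm on the dense subring $k(a)\otimes_kk^a$. This proves (ii).
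\end{proof}

\subsection{Non-perfectoid ground fields}
Assume that $k$ is not perfectoid, and keep the notation of \S\ref{towersec}.

\begin{prop}\label{perfprop}
Let $\cA=\prod_{n\ge1}C$, viewed as a $C$-algebra. Then $X=\Spa(\cA^\natural)$ is an affinoid perfectoid space, and the product of $X$ with itself does not exist in the category of adic spaces over $k$.
\end{prop}
\begin{proof}
The first claim follows from Example~\ref{natexam}. Let $a=(\alp_n)_n\in\cA$, and let $e_n\in\cA$ be the $n$-th idempotent. In $\cR=\cA\wtimes_k\cA$ set
$$y=a\otimes1-1\otimes a,\qquad g_n=(e_n\otimes e_n)\,G_n(1\otimes a,y).$$
Since $\phi^n(\alp_n)=b\in k$, we have $yg_n=0$, and so $g_n$ vanishes in $\cR\la b/y\ra$. In $\cR\la y/b\ra$ we have $\|g_n\|\le\lambda(|b|)^n$ by Lemma~\ref{keylem}(i). Thus $(g_n)$ is locally null. Let $\psi_n\colon\cR\to C\wtimes_kC$ be induced by the $n$-th projection in both factors. By Lemma~\ref{keylem}(ii) with $m=0$ we have $\|\psi_n(g_n)\|\ge\theta|b|$, so Proposition~\ref{diagprop}(i) applies with $F=F'=C$.
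\end{proof}

To obtain an example with fields we combine infinitely many of the $\alp_n$ into one series. Series with rapidly growing $p$-power denominators are a known source of pathological analytic fields, see for instance \cite{KT}.

Let $\mathbf e_m\in k_m\otimes_kk_m$ be the idempotent of the diagonal. Thus $\mathbf e_m(x\otimes1)=\mathbf e_m(1\otimes x)$ for $x\in k_m$, and $\mathbf e_m$ maps to $1$ in $k_m$. Starting with $m_0=0$, set $\rho_i=|\alp_{m_i}|^2$ and choose $m_{i+1}>m_i$ so large that
$$\mu_i:=\|\mathbf e_{m_i}\|\,\lambda(\rho_i)^{m_{i+1}-m_i}\le2^{-i}.$$
Define $\beta_i,\gamma_i\in k_{m_i}$ by
$$\beta_0=0,\quad\gamma_0=1,\quad\beta_{i+1}=\beta_i+\gamma_i\alp_{m_{i+1}},\quad\gamma_{i+1}=\gamma_i\alp_{m_i}^2.$$
The closed discs $B_i$ with centers $\beta_i$ and radii $|\gamma_i|$ are nested, and $|\gamma_i|\ge|b|^4$ for all $i$.

\begin{prop}\label{fieldprop}
Let $K$ be an analytic extension of $C$ that contains a common point $a$ of the discs $B_i$, for example any spherically complete extension of $C$. Then $\cR=K\wtimes_kK$ is not sheafy.
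\end{prop}
\begin{proof}
Set $y=a\otimes1-1\otimes a$ and $f=y/b^4$. Fix $i$, and write $m=m_i$, $n=m_{i+1}$ and $a_i=(a-\beta_i)/\gamma_i$. Since $a\in B_{i+1}$, we have $|a_i-\alp_n|\le\rho_i<\theta_m|\alp_n|$. Set
$$y_i=a_i\otimes1-1\otimes a_i,\qquad g_i=\mathbf e_m\,G_{n-m}(1\otimes a_i,y_i).$$
By Lemma~\ref{keylem}(ii), the image of $g_i$ in $K\wtimes_{k_m}K$ has norm at least $\theta|b|$. Hence $\|g_i\|\ge\theta|b|$, and by Lemma~\ref{nulllem} it suffices to show that $(g_i)$ is locally null.

Note that $\mathbf e_my_i=\mathbf e_m(1\otimes\gamma_i^{-1})y$. In $\cR\la f\ra$ the element $(1\otimes\gamma_i^{-1})y$ has norm at most $|b^4/\gamma_i|\le|\gamma_{i+1}/\gamma_i|=\rho_i$, so $\|g_i\|\le\mu_i$ there by Lemma~\ref{keylem}(i). Next, set $h=\phi^{n-m}(a_i)-\alp_m=(a_i-\alp_n)G_{n-m}(\alp_n,a_i-\alp_n)$. The same lemma gives $|h|\le\lambda(\rho_i)^{n-m}$. Since $\alp_m\in k_m$, we have
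$$yg_i=(1\otimes\gamma_i)\,\mathbf e_m\,(h\otimes1-1\otimes h).$$
Thus $\|yg_i\|\le\mu_i$ in $\cR$, and $\|g_i\|\le|b|^{-4}\mu_i$ in $\cR\la f^{-1}\ra$.
\end{proof}

\begin{exam}\label{oneexam}
Since $C\wtimes_kC$ is sheafy by Lemma~\ref{zerolem}, the discs $B_i$ have no common point in $C$. So $K_0=\widehat{k(a)}$ is of type 4. We claim that $K_0\wtimes_kK_0$ is already non-sheafy.

Indeed, the image of $g_i$ in $K\wtimes_{k_m}K$ lies in $(K_0k_m)\wtimes_{k_m}K$, which is a direct factor of $K_0\wtimes_kK$ because $k_m/k$ is separable. Extend this image by zero on the complementary factor. We get elements of $K_0\wtimes_kK$ of norm at least $\theta|b|$, whose spectral seminorms tend to zero because $(g_i)$ is locally null. Thus $K_0\wtimes_kK$ is not uniform, and the claim follows from Theorem~\ref{fourth}.
\end{exam}

\subsection{Main theorem}
We can now answer questions (a) and (b). By a perfectoid $k$-algebra we mean a Banach $k$-algebra which is a perfectoid Tate ring.

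\begin{theor}\label{mainth}
For an analytic field $k$ of positive residue characteristic the following conditions are equivalent:
\begin{itemize}
\item[(i)] $k$ is perfectoid.
\item[(ii)] Any two perfectoid spaces over $k$ have a product in the category of adic spaces over $k$.
\item[(iii)] $\cA\wtimes_k\cB$ is sheafy for any perfectoid $k$-algebras $\cA$ and $\cB$.
\item[(iv)] $K\wtimes_kL$ is stably uniform for any analytic extensions $K$ and $L$ of $k$.
\item[(v)] $K\wtimes_kK$ is sheafy for any analytic extension of the form $K=\widehat{k(a)}$.
\end{itemize}
\end{theor}
\begin{proof}
Assume (i). Then (ii) and (iii) hold by \cite[Proposition~6.18]{Sch} and its proof. Any analytic extension of a perfectoid field is geometrically uniform, see \cite[\S5.3]{TZ}, so Proposition~\ref{uniprop} gives (iv), and (iv) implies (v).

Assume now that $k$ is not perfectoid. Then (ii) fails by Proposition~\ref{perfprop}, and (iii) fails by Proposition~\ref{fieldprop} applied to an algebraically closed $K$. Finally, (v), and hence (iv), fails by Example~\ref{oneexam}.
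\end{proof}

\begin{rem}
An adic space has at most one morphism to $\Spa(\QQ_p)$. So the case $k=\QQ_p$ shows that two perfectoid spaces need not have a product in the category of all adic spaces.
\end{rem}

\section{Ground field extension}
We turn to question (c). Now $k$ is an analytic field of any residue characteristic, and we assume that there exist $r_1,r_2>0$ such that $r_1^ir_2^j\notin|k^\times|$ for all pairs of integers $(i,j)\ne(0,0)$. The algebra will be built from products of annuli that shrink to the radii $r_1$ and $r_2$. A rational subset defined over $k$ cuts only finitely many of them, while over a larger field one can cut all of them at once.

\subsection{The components}
Fix $\pi\in k$ with $0<|\pi|<1$ and an integer $n\ge1$. For $i=1,2$ let $\nu_i$ be the integer such that $\sigma_i=r_i^n|\pi|^{\nu_i}$ lies in $(|\pi|,1)$, and set
$$u_i=\pi^{\nu_i}z_i^n,\qquad v_i=\pi/u_i,\qquad x_i=u_i-v_i,\qquad\tau_i=\max(\sigma_i,|\pi|/\sigma_i)<1.$$
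Let $\cO^{(i)}$ be the algebra of the annulus $|\pi|\le|u_i|\le1$ with coordinate $z_i$, provided with the supremum norm. The tensor norm on $\cO_n=\cO^{(1)}\wtimes_k\cO^{(2)}$ is then also the supremum norm. Since $|x_i|=1$ at both boundary points of the annulus, multiplication by $x_i$ is an isometry.

Choose $J\ge1$ with $\tau_2^J\le|\pi|^{2n}$, and consider the elements
$$h_+=x_2^{J-1}(u_2^2/\pi)^n,\qquad h_-=x_2^{J-1}(v_2^2/\pi)^n.$$
Both $u_2^2/\pi$ and $v_2^2/\pi$ are congruent to $1$ modulo $x_2$, so
\begin{equation}\label{heq}
x_2^{J-1}=h_\pm+x_2^Jh'_\pm\qquad\text{with }h'_\pm\in\cO^{(2)}.
\end{equation}
Choose $I\ge1$ with $\|h'_\pm\|\tau_1^I\le|\pi|^n$ for both signs, and set
$$\cA_n=\{(w,w')\in\cO_n\times\cO_n\ :\ w'-w\in(x_1^I,x_2^J)\}.$$
This algebra is reduced and finite over the diagonal copy of $\cO_n$. So it is a stably uniform affinoid algebra, and its norm is power-multiplicative. Set $g_n=(0,x_1^Ix_2^{J-1})\in\cA_n$.

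\subsection{The algebra}
Embed $k[z_1^{\pm1},z_2^{\pm1}]$ diagonally into $\prod_n\cA_n$, and let $\cA$ be the closure of $k[z_1^{\pm1},z_2^{\pm1}]+\bigoplus_n\cA_n$.

\begin{lem}\label{sulem}
The algebra $\cA$ is stably uniform.
\end{lem}
\begin{proof}
We check the assumption of Lemma~\ref{taillem}. In a tail, any $f\in\cA$ is the sum of a Laurent polynomial $\sum c_{ij}z_1^iz_2^j$ and an element of norm less than one. The annuli shrink to $r_1$ and $r_2$, so the norm of $z_1^iz_2^j$ in $\cA_n$ tends to $r_1^ir_2^j$. The non-zero numbers $|c_{ij}|r_1^ir_2^j$ are distinct, and only the constant term can give the value $1$. If none of them exceeds $1$, then $\|f\|\le1$ in a tail. Otherwise, in a tail, $f$ is its dominant monomial times an element at distance less than one from $1$, and so $f$ is invertible with $\|f^{-1}\|<1$.
\end{proof}

Let $L/k$ be an analytic extension with elements $b_1,b_2$ such that $|b_i|=r_i$. Consider the rational localization $\cR=(\cA\wtimes_kL)\la z_1/b_1,b_1/z_1\ra$.

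\begin{lem}\label{baselem}
(i) The sequence $(g_n)$ is locally null in $\cR$.

(ii) There are non-expansive $L$-homomorphisms $\psi_n\colon\cR\to\cD_n$ to finite $L$-algebras such that $\|\psi_n(g_n)\|\ge1/2$.
\end{lem}
\begin{proof}
We work in the $n$-th component. In $\cR$ both $u_1$ and $v_1$ have norm at most $\tau_1$, so $\|x_1\|\le\tau_1$. The elements $E_1=(0,x_1^I)$ and $E_2=(0,x_2^J)$ of $\cA_n$ have norm one and satisfy $x_2^JE_1=x_1^IE_2$. Hence \eqref{heq} gives
$$g_n=x_2^{J-1}E_1=h_\pm E_1+h'_\pm x_1^IE_2,$$
and the last summand has norm at most $|\pi|^n$ in $\cR$.

Set $f=z_2/b_2$. In $\cR\la f\ra$ we have $\|u_2\|\le\tau_2$ and $\|v_2\|\le1$. The element $h_+$ is an integral combination of the terms $\pi^{-n}u_2^{2n+i}v_2^j$ with $i+j=J-1$. If $j\ge2n$, such a term equals $\pi^nu_2^iv_2^{j-2n}$. If $j<2n$, then $2n+i\ge J$ and its norm is at most $|\pi|^{-n}\tau_2^J$. So $\|h_+\|\le|\pi|^n$, and $\|g_n\|\le|\pi|^n$ in $\cR\la f\ra$. In $\cR\la f^{-1}\ra$ we have $\|v_2\|\le\tau_2$ and $\|u_2\|\le1$, and the same argument applies with $h_-$. This proves (i).

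For (ii), let $\cD_n=(\cA_n\wtimes_kL)/(z_1-b_1,x_2^J)$ with the quotient norm. It is finite over $L$, and the projection to $\cD_n$ extends to a non-expansive homomorphism $\psi_n$ on $\cR$.

Since $x_2$ has a zero in the second annulus, $\|x_2^{J-1}+x_2^Jw\|=\|1+x_2w\|\ge1$ for all $w\in\cO^{(2)}$. The quotient $\cO^{(2)}/(x_2^J)$ is finite-dimensional, so there is a $k$-linear functional $\ell$ on $\cO^{(2)}$ of norm at most $2$ that kills $(x_2^J)$ and takes $x_2^{J-1}$ to $1$. For $(w,w')\in\cA_n$, the element $(1\otimes\ell)(w'-w)$ of $\cO^{(1)}$ is divisible by $x_1^I$. Let $\Lambda(w,w')\in L$ be the value of the quotient at $z_1=b_1$. Multiplication by $x_1$ is an isometry, so $\Lambda$ has norm at most $2$. Its $L$-linear extension factors through $\cD_n$, and $\Lambda(g_n)=1$. Hence $\|\psi_n(g_n)\|\ge1/2$.
\end{proof}

\subsection{Main theorem}
It remains to apply the diagonal argument.

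\begin{theor}\label{baseth}
Let $k$ be an analytic field, and let $r_1,r_2>0$ be multiplicatively independent modulo $|k^\times|$. Then there exists a stably uniform Banach $k$-algebra $\cB$ such that for any analytic extension $L/k$ with $r_1,r_2\in|L^\times|$ the following claims hold:

(i) $\cB\wtimes_kL$ is not sheafy.

(ii) The fiber product $\Spa(\cB)\times_{\Spa(k)}\Spa(L)$ does not exist in the category of adic spaces.
\end{theor}
\begin{proof}
Take $\cB=\cA^\natural$, formed over $F=k$. It is stably uniform by Lemma~\ref{sulem} and Example~\ref{natexam}. The ring $\cR$ is a rational localization of a direct factor of $\cB\wtimes_kL$, and it is not sheafy by Lemmas~\ref{baselem} and~\ref{nulllem}. This gives (i). Claim (ii) follows from Lemma~\ref{baselem} and Proposition~\ref{diagprop}(ii).
\end{proof}

\begin{rem}
One can take for $L$ the completed Gauss extension of $k$ with radii $r_1$ and $r_2$. If $k$ is perfectoid or has residue characteristic zero, then $\cB\wtimes_kL$ is uniform for every $L$ by \cite[\S5.3]{TZ}. Thus, over $\CC_p$, ground field extension preserves uniformity but preserves neither stable uniformity nor sheafiness.
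\end{rem}

\end{document}
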